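\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Int}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Pure infiniteness in arbitrary dimension]{Locally injective maps and pure infiniteness in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $C^*$-algebra of a locally injective, non-invertible surjection of a compact metric space is purely infinite as soon as it is simple, whatever the dimension of the space. The reason is dynamical: the groupoid of a minimal non-invertible surjective local homeomorphism of such a space has comparison. We also prove that a simple $C^*$-algebra of a partially defined local homeomorphism of a second countable locally compact space, and hence a simple separable topological graph algebra, is stably finite or purely infinite. An example shows that in this generality the groupoid can fail to have comparison.
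\end{abstract}

\maketitle

\section{Introduction}

This paper is about the $C^*$-algebra $C^*_r(\Gamma_\varphi)$ which K. Thomsen attached in \cite{Th1} to a continuous and locally injective map $\varphi$ of a compact metric space $X$. For $\varphi$ surjective and not injective, a main result of \cite{Th1} characterizes simplicity of this algebra by a transitivity condition. We show that the same condition gives more:

\smallskip

\emph{If $\varphi$ is surjective but not injective and $C^*_r(\Gamma_\varphi)$ is simple, then it is purely infinite.}

\smallskip

\noindent Thomsen's condition therefore singles out exactly the maps whose algebras are Kirchberg algebras, cf. Theorem \ref{main}.

When $X$ has finite covering dimension this was proved by Carlsen and Thomsen, \cite{CT}, using a result from \cite{Th3} on AH-algebras with slow dimension growth. Geffen, Hua and Kranz, \cite{GHK}, recently gave a dynamical proof for local homeomorphisms, again in finite dimension, by showing that the groupoid has comparison. They ask whether their results extend to arbitrary compact metrizable spaces. Theorem \ref{compact} answers this affirmatively, and it covers any finite number of commuting maps.

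In the second part of the paper the space is only locally compact and the local homeomorphism is only partially defined. This setting includes the topological graph algebras of Katsura. A simple nuclear $C^*$-algebra need not be stably finite or purely infinite, as R\o rdam showed in \cite{Ro}. For groupoid algebras this dichotomy has been obtained under regularity assumptions on a type semigroup, cf. \cite{RS}, \cite{KMP}, and a dichotomy for minimal amenable ample groupoids is the subject of \cite{ET}. Theorem \ref{dichotomy} establishes it for every partially defined local homeomorphism, with no assumption on the dimension or on the type semigroup, and gives a dynamical test which decides between the two cases. This confirms a suggestion of Katsura, \cite[Remark 2.6]{Ka}. One might expect comparison for the groupoid to hold in the same generality. It does when finitely many open sets of injectivity cover the domain, but Theorem \ref{example} shows that it can fail otherwise, even though the $C^*$-algebra is a Kirchberg algebra. We do not treat several commuting maps on a non-compact space.

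In finite dimension the overlaps in an open cover can be bounded in terms of the dimension. We use instead the number $d$ of open sets of injectivity needed to cover the domain of the map. The main observation, Lemma \ref{step}, is that $2d+1$ copies of an open set can be pushed forward without any loss, and with a gain wherever two points are identified. The gains add up under iteration while $d$ stays fixed. Other ingredients are familiar. The step from comparison up to a fixed multiple to comparison is a standard device, cf. \cite{N}, and the use of an Euler class in the last section follows the examples of Villadsen and R\o rdam, \cite{V}, \cite{Ro}.

\section{Comparison of open sets}

\subsection{Definitions and known facts}

Throughout, $X$ is a non-empty second countable locally compact Hausdorff space and $\mathbb N=\{0,1,2,\dots\}$. When $\theta$ is a partially defined map on $X$ we write $\theta(U)$ for $\theta(U\cap\dom\theta)$, and
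$$
\theta_*f(y)=\sum_{\theta(x)=y}f(x).
$$
We consider two kinds of systems.
\begin{enumerate}
\item[(I)] $k=1$, and $\varphi$ is a local homeomorphism from an open subset $\dom\varphi\subseteq X$ into $X$.
\item[(II)] $X$ is compact, and $\varphi=(\varphi_1,\dots,\varphi_k)$ is a tuple of commuting surjective local homeomorphisms of $X$.
\end{enumerate}
In both cases $\varphi^a$ makes sense for $a\in\mathbb N^k$. We set $\rho=\varphi$ in case (I) and $\rho=\varphi_1\circ\dots\circ\varphi_k$ in case (II). The Deaconu-Renault groupoid
$$
\Gamma_\varphi=\left\{(x,a-b,y):\ a,b\in\mathbb N^k,\ \varphi^a(x)=\varphi^b(y)\right\}
$$
is an \'etale groupoid with unit space $X$, with range map $r(x,l,y)=x$ and source map $s(x,l,y)=y$. It is \emph{minimal} when every orbit is dense. A \emph{bisection} is an open subset of $\Gamma_\varphi$ on which $r$ and $s$ are injective. We denote Cuntz subequivalence by $\precsim$, and we use the following facts.

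\smallskip

\emph{(A) $\Gamma_\varphi$ is amenable, \cite{Re}, \cite{SW}. Hence $C^*_r(\Gamma_\varphi)$ is separable and nuclear, it satisfies the UCT, \cite{Tu}, and it is simple if and only if $\Gamma_\varphi$ is minimal and the points with trivial isotropy are dense, \cite{BCFS}.}

\smallskip

\emph{(B) If the points with trivial isotropy are dense, then for every non-zero positive $a\in C^*_r(\Gamma_\varphi)$ there is a non-zero positive $f\in C_0(X)$ with $f\precsim a$, \cite[Lemma 3.2]{BCS}.}

\smallskip

The next definition is the usual dynamical subequivalence, cf. \cite{Ke}, \cite{M}, \cite{KMP}.

\begin{defn}
For finite families $\{U_i\}$ and $\{V_j\}$ of open subsets of $X$ we write
$$
\sum_i[U_i]\leq\sum_j[V_j]
$$
when the following holds. For every choice of compact sets $K_i\subseteq U_i$ there are finitely many bisections $B_p$, each with two labels $i(p)$ and $j(p)$, such that
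$$
K_i\subseteq\bigcup_{i(p)=i}s(B_p),\qquad r(B_p)\subseteq V_{j(p)},
$$
and the sets $r(B_p)$ with the same label $j(p)$ are mutually disjoint.

We say that $\Gamma_\varphi$ is \emph{purely infinite} when $X$ has no isolated points and $[V]\leq[U]$ for all non-empty open sets $U$ and $V$.
\end{defn}

For a minimal groupoid without non-zero invariant Radon measures, pure infiniteness is the same as \emph{comparison}, cf. \cite{M}.

Inequalities between such formal sums can be added. The relation is also transitive: shrink the bisections of the first inequality so that their ranges have compact closures in the sets $V_j$, and multiply them by those of the second. Furthermore, $[\bigcup_j V_j]\leq\sum_j[V_j]$ for all open sets $V_j$, and $\sum_j[V_j]\leq[U]$ when the $V_j$ are disjoint subsets of $U$. Finally, $[\varphi^a(P)]\leq[P]$ when $\varphi^a$ is injective on the open set $P$.

\begin{lemma}\label{sort}
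Let $V_1,\dots,V_m$ be open sets and set $c=\sum_j1_{V_j}$. Then
$$
\sum_{l=1}^m[\{c\geq l\}]\leq\sum_{j=1}^m[V_j].
$$
\begin{proof}
For $m=2$ the assertion is $[V_1\cup V_2]+[V_1\cap V_2]\leq[V_1]+[V_2]$. Let $K_1\subseteq V_1\cup V_2$ and $K_2\subseteq V_1\cap V_2$ be compact, and choose an open set $N\supseteq K_2$ with $\overline N\subseteq V_1\cap V_2$. Cover $K_1$ by $V_1$ and $V_2\setminus\overline N$, and cover $K_2$ by $N$. These three sets are bisections. The first lies in $V_1$, and the other two are disjoint subsets of $V_2$.

For general $m$ we may assume by induction that $V_1\supseteq\dots\supseteq V_{m-1}$. Apply the case $m=2$ to $V_1$ and $V_m$, then to $V_2$ and $V_1\cap V_m$, then to $V_3$ and $V_2\cap V_m$, and so on. This produces the sets $V_1\cup V_m$, the sets $V_l\cup(V_{l-1}\cap V_m)$ for $1<l<m$, and $V_{m-1}\cap V_m$. These are the sets $\{c\geq l\}$.
\end{proof}
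\end{lemma}

\subsection{Passing to the $C^*$-algebra}

For an open set $U$, let $\langle U\rangle$ be the class in the Cuntz semigroup of $C^*_r(\Gamma_\varphi)$ of a positive function $f\in C_0(X)$ with $\{f>0\}=U$. The class does not depend on $f$.

\begin{lemma}\label{cuntz}
\begin{enumerate}
\item[a)] If $\sum_i[U_i]\leq\sum_j[V_j]$, then $\sum_i\langle U_i\rangle\leq\sum_j\langle V_j\rangle$.
\item[b)] $\langle\varphi^a(U)\rangle\leq\langle U\rangle$ for all open sets $U$ and all $a\in\mathbb N^k$.
\end{enumerate}
\begin{proof}
Recall that $x\precsim y$ when $(x-\epsilon)_+\precsim y$ for all $\epsilon>0$. In both statements it therefore suffices to replace the sets on the left by neighborhoods of given compact subsets.

a) If $B$ is a bisection and $x\in C_0(B)$ vanishes nowhere on $B$, then $x^*x$ and $xx^*$ represent $\langle s(B)\rangle$ and $\langle r(B)\rangle$. Hence these classes agree. It remains to note that $\langle\cdot\rangle$ is monotone, subadditive, and additive on disjoint sets.

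b) Given a compact set $K\subseteq\varphi^a(U)$, choose a positive function $\xi\in C_c(U\cap\dom\varphi^a)$ with $\varphi^a_*(\xi^2)>0$ on $K$. Define $x\in C_c(\Gamma_\varphi)$ by $x(y,a,\varphi^a(y))=\xi(y)$, and $x=0$ elsewhere. If $f\in C_c(U)$ is positive and $f\xi=\xi$, then $\varphi^a_*(\xi^2)=x^*x=x^*fx\precsim f$.
\end{proof}
\end{lemma}

\begin{lemma}\label{criterion}
Assume that $\Gamma_\varphi$ is minimal and that $X$ has no isolated points. Let $V$ be a non-empty open set and let $q\geq1$ be an integer.
\begin{enumerate}
\item[a)] If $[V]\leq q[U]$ for all non-empty open sets $U$, then $\Gamma_\varphi$ is purely infinite.
\item[b)] If $C^*_r(\Gamma_\varphi)$ is simple and $\langle V\rangle\leq q\langle U\rangle$ for all non-empty open sets $U$, then $C^*_r(\Gamma_\varphi)$ is purely infinite.
\end{enumerate}
\begin{proof}
Let $U$ be open and non-empty and let $N\geq1$. Choose $Nq$ disjoint non-empty open subsets $U_i$ of $U$. The orbit of a given point meets all of them, so this point has an open neighborhood $U'$ with $[U']\leq[U_i]$ for all $i$. Thus $Nq[U']\leq[U]$. Applying the hypothesis to $U'$ we get $N[V]\leq[U]$ in case a), and $N\langle V\rangle\leq\langle U\rangle$ in case b).

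By minimality every compact set has an open neighborhood $V'$ with $[V']\leq N[V]$ for some $N$. This proves a).

For b), let $a$ and $c$ be non-zero positive elements. By (A) and (B) the class of $a$ dominates some $\langle U\rangle$ with $U\neq\emptyset$, and hence $N\langle V\rangle$ for all $N$. By simplicity the class of $(c-\epsilon)_+$ is dominated by some $N\langle V\rangle$. Hence $c\precsim a$. Since $C^*_r(\Gamma_\varphi)\neq\mathbb C$, it is purely infinite, cf. \cite{KR}.
\end{proof}
\end{lemma}

In particular, $C^*_r(\Gamma_\varphi)$ is purely infinite when it is simple and $\Gamma_\varphi$ is purely infinite.

\section{The branching of a local homeomorphism}\label{branch}

In this section $\tau$ is the restriction of one of the maps $\varphi^a$ to an open subset $O$ of its domain. We assume that $O=O_1\cup\dots\cup O_d$, where $d\geq2$ and $\tau$ is injective on each of the open sets $O_i$. Set
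$$
n=2d+1.
$$
For an open set $U$, the set
$$
\Delta(U)=\left\{y\in X:\ \tau_*1_U(y)\geq2\right\}
$$
is an open subset of $\tau(U)$.

\begin{lemma}\label{step}
For every open set $U$,
$$
n[\tau(U)]+[\Delta(U)]\leq n[U].
$$
\begin{proof}
We may assume that $U\subseteq O$. Let $K_1\subseteq\tau(U)$ and $K_2\subseteq\Delta(U)$ be compact. It suffices to find open sets $W_1\supseteq K_1$ and $W_2\supseteq K_2$ with $n[W_1]+[W_2]\leq n[U]$.

Choose a compact set $C_1\subseteq U$ with $K_1\subseteq\tau(C_1)$, and set
$$
C=\left\{x\in C_1:\ \tau(x)\in K_1\setminus\Delta(U)\right\}.
$$
Then $C$ is compact and $\tau$ is injective on $C$. It follows that $\tau$ is injective on an open set $O_0$ with $C\subseteq O_0\subseteq U$. Indeed, there would otherwise be points $x_l\neq x_l'$ with $\tau(x_l)=\tau(x_l')$ which converge to points of $C$. The two limits would coincide, contradicting local injectivity. Choose $\theta_0\in C_c(O_0)$ such that $0\leq\theta_0\leq1$ and $\theta_0=1$ on an open set $N\supseteq C$.

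The set $K_3=K_2\cup(K_1\setminus\tau(N))$ is a compact subset of $\Delta(U)$. Hence there is a compact set $C_3\subseteq U$ which contains two preimages of every point of $K_3$. Choose positive functions $\chi_i\in C_c(U\cap O_i)$, $i=1,\dots,d$, with $\sum_i\chi_i\leq1$ and with equality on $C_3$. Put
$$
\theta_i=(1-\theta_0)\chi_i\quad(1\leq i\leq d),\qquad h_i=\theta_0+\dots+\theta_i\quad(0\leq i\leq d),
$$
and $h_{-1}=0$. For $0\leq i\leq d$ and $1\leq l\leq n$, let
$$
P_{i,l}=\left\{x\in X:\ h_{i-1}(x)<\frac{l}{n+1}<h_i(x)\right\}.
$$
This is an open subset of $U\cap O_i$, so $\tau$ is injective on it. For fixed $l$ the sets $P_{i,l}$ are disjoint. Therefore
$$
\sum_{i,l}[\tau(P_{i,l})]\leq\sum_{i,l}[P_{i,l}]\leq n[U].
$$

A point of $N$ lies in $P_{0,l}$ for all $l$. A point $x\in C_3$ has $h_d(x)=1$, so it lies in $\bigcup_iP_{i,l}$ unless $l/(n+1)$ is one of the $d$ numbers $h_0(x),\dots,h_{d-1}(x)$. Thus $x$ lies in at least $n-d$ of the sets $P_{i,l}$. The function
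$$
c=\sum_{i,l}1_{\tau(P_{i,l})}=\tau_*\Big(\sum_{i,l}1_{P_{i,l}}\Big)
$$
is therefore at least $n$ on $\tau(N)$, and at least $2(n-d)=n+1$ on $K_3$. By Lemma \ref{sort} we can take $W_1=\{c\geq n\}$ and $W_2=\{c\geq n+1\}$.
\end{proof}
\end{lemma}

\begin{lemma}\label{iterate}
Let $U$ be open, let $t,b\geq1$ be integers, and let $W$ be the open set $\{\tau^t_*1_U\geq d^b\}$. Then $nb[W]\leq n^2[U]$.
\begin{proof}
Set $U_j=\tau^j(U)$ and $D_j=\tau^{t-1-j}(\Delta(U_j))$. Applying Lemma \ref{step} to $U_0,\dots,U_{t-1}$ in turn gives $\sum_{j<t}[\Delta(U_j)]\leq n[U]$. The same lemma gives $n[D_j]\leq n[\Delta(U_j)]$. Hence
\begin{equation}\label{eqD}
n\sum_{j<t}[D_j]\leq n^2[U].
\end{equation}
Fix $y\in W$ and let $Y_j=U_j\cap\tau^{-(t-j)}(y)$ for $0\leq j\leq t$. Then $\#Y_0\geq d^b$ and $\#Y_t\leq1$. The map $\tau:Y_j\to Y_{j+1}$ is at most $d$-to-one, and it is injective unless $y\in D_j$. So $y$ lies in at least $b$ of the sets $D_j$. By Lemma \ref{sort} we have $b[W]\leq\sum_{j<t}[D_j]$, and (\ref{eqD}) completes the proof.
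\end{proof}
\end{lemma}

For a non-empty compact set $K$, put $\nu_K(t)=\min_{y\in K}\tau^t_*1_K(y)$.

\begin{lemma}\label{cover}
Assume that $\nu_K(t)\to\infty$. Let $\tau_1,\dots,\tau_b$ be local homeomorphisms between open subsets of $X$ which commute with $\tau$, have fibers of bounded cardinality, and satisfy $n[\tau_i(W)]\leq n[W]$ for all open sets $W$. If $U$ is open and $K\subseteq\bigcup_i\tau_i(U)$, then
$$
[\Int K]\leq n^2[U].
$$
\begin{proof}
Let $M$ bound the cardinality of the fibers of all the $\tau_i$. Choose $t\geq 1$ with $\nu_K(t)>bMd^b$, and let $W$ be as in Lemma \ref{iterate}. From $1_K\leq\sum_i\tau_{i*}1_U$ we get
$$
\tau^t_*1_K\leq\sum_{i=1}^b\tau_{i*}\left(\tau^t_*1_U\right).
$$
Outside $\bigcup_i\tau_i(W)$ the right-hand side is at most $bMd^b$. Hence $K\subseteq\bigcup_i\tau_i(W)$, and
$$
[\Int K]\leq\sum_{i=1}^bn[\tau_i(W)]\leq nb[W]\leq n^2[U].\qedhere
$$
\end{proof}
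\end{lemma}

Note that the constant $n^2$ does not depend on $b$ or on $U$.

\section{Minimal systems}

\begin{lemma}\label{forward}
Assume that $\Gamma_\varphi$ is minimal. Let $K\subseteq\dom\rho$ be compact with $K\subseteq\rho(K)$. For every non-empty open set $U$ there is an $m\in\mathbb N$ such that
$$
K\subseteq\bigcup_{a\in\{0,\dots,m\}^k}\varphi^a(U).
$$
\begin{proof}
Let $W=\bigcup_{a\in\mathbb N^k}\varphi^a(U)$. By compactness it suffices to show that $F=K\setminus W$ is empty. Since $\rho(W)\subseteq W$, we have $F\subseteq\rho(F)$. If $F\neq\emptyset$, the decreasing compact sets $\{x:\ x,\rho(x),\dots,\rho^j(x)\in F\}$ are therefore non-empty. Let $x$ be a point in their intersection. The orbit of $x$ meets $U$, so $\varphi^b(x)\in W$ for some $b$. Then $\rho^j(x)\in W$ for large $j$, a contradiction.
\end{proof}
\end{lemma}

We shall also use that a minimal system with an isolated point is discrete, because that point lies in every orbit.

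\subsection{Compact spaces}

\begin{thm}\label{compact}
Let $\varphi_1,\dots,\varphi_k$ be commuting surjective local homeomorphisms of a compact metrizable space $X$, not all injective. If $\Gamma_\varphi$ is minimal, then it is purely infinite. If $C^*_r(\Gamma_\varphi)$ is simple, then it is purely infinite.
\begin{proof}
Assume that $\Gamma_\varphi$ is minimal. The space $X$ is infinite since it admits a non-injective surjection. Hence it has no isolated points.

We apply Section \ref{branch} with $\tau=\rho$ and $O=K=X$. Each $\varphi_j$ is injective on each $O_i$, so Lemma \ref{step} holds for $\varphi_j$ with the same $n$. Thus $n[\varphi^a(W)]\leq n[W]$ for all $a\in\mathbb N^k$ and all open sets $W$.

Since $\rho$ is not injective, $V=\Delta(X)$ is non-empty. By Lemma \ref{forward} there is a $p$ such that every $y\in X$ has the form $\varphi^a(v)$ with $v\in V$ and $a\in\{0,\dots,p\}^k$. Write $\rho^{t+p+1}=\varphi^a\circ\rho^{t+1}\circ\varphi^{a'}$. As $\varphi^{a'}$ is surjective,
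$$
\#\rho^{-(t+p+1)}(y)\geq\#\rho^{-(t+1)}(v)\geq2\nu_X(t).
$$
Since $\nu_X$ is non-decreasing and $\nu_X(0)=1$, it follows that $\nu_X(t)\to\infty$.

Let $U$ be open and non-empty, and choose $m$ as in Lemma \ref{forward}. Lemma \ref{cover}, applied to the maps $\varphi^a$ with $a\in\{0,\dots,m\}^k$, gives $[X]\leq n^2[U]$. Both assertions now follow from (A) and Lemmas \ref{cuntz} and \ref{criterion}.
\end{proof}
\end{thm}

Minimal actions of $\mathbb Z^k$ on compact metrizable spaces have comparison by a theorem of Naryshkin, \cite{N}. Together with Theorem \ref{compact} this shows that every minimal system of type (II) has comparison.

Now let $\varphi:X\to X$ be a continuous and locally injective surjection of a compact metric space. Then $\Gamma_\varphi$ may be only semi \'etale, and $C^*_r(\Gamma_\varphi)$ denotes the algebra defined in \cite{Th1}. By \cite{Th2}, see also \cite{BHL}, the map $\varphi$ has a canonical extension to a surjective local homeomorphism $\psi$ of a compact metrizable space, and
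\begin{equation}\label{ext}
C^*_r(\Gamma_\varphi)\simeq C^*_r(\Gamma_\psi).
\end{equation}
Set $X_{p,l}=\{x\in X:\ \#\varphi^{-p}(\varphi^p(x))=l\}$.

\begin{thm}\label{main}
Let $\varphi$ be a continuous and locally injective surjection of a compact metric space $X$, and assume that $\varphi$ is not injective. The following are equivalent:
\begin{enumerate}
\item[1)] $C^*_r(\Gamma_\varphi)$ is simple.
\item[2)] Whenever $U$ is open and $U\cap X_{p,l}\neq\emptyset$, there is an $m$ with $\bigcup_{j=0}^m\varphi^j(U\cap X_{p,l})=X$.
\item[3)] $C^*_r(\Gamma_\varphi)$ is simple and purely infinite.
\end{enumerate}
When they hold, the \'etale groupoid $\Gamma_\psi$ is purely infinite, and $C^*_r(\Gamma_\varphi)$ is a unital Kirchberg algebra which satisfies the UCT.
\begin{proof}
The equivalence of 1) and 2) is Thomsen's theorem, \cite[Theorem 4.14]{Th1}, and 3) implies 1) trivially. Assume 1). If $\psi$ were injective it would be a homeomorphism, and an invariant probability measure would give a tracial state on $C^*_r(\Gamma_\psi)$, faithful by simplicity. This is impossible because $C^*_r(\Gamma_\varphi)$ contains a non-unitary isometry, cf. \cite[Section 4.1]{Th1}. So $\psi$ is not injective, and the remaining assertions follow from (\ref{ext}), (A) and Theorem \ref{compact}.
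\end{proof}
\end{thm}

\subsection{Partially defined maps}

In this subsection $\varphi$ is of type (I). A Radon measure $\mu$ on $X$ is invariant under $\Gamma_\varphi$ if and only if it annihilates the space
$$
\mathcal N=\left\{\varphi_*g-g:\ g\in C_c(\dom\varphi,\mathbb R)\right\}.
$$
Indeed, $\Gamma_\varphi$ is covered by bisections $B$ for which there are $a,b$ such that $\varphi^a|_{r(B)}$ and $\varphi^b|_{s(B)}$ are injective with the same image. Transporting a function in $C_c(r(B),\mathbb R)$ along such a bisection does not change it modulo $\mathcal N$.

\begin{defn}
A compact set $K\subseteq\dom\varphi$ is \emph{branching} when $K\subseteq\varphi(K)$ and $\varphi$ is not injective on $\Int K$.
\end{defn}

\begin{lemma}\label{measure}
Assume that $\Gamma_\varphi$ is minimal and has no non-zero invariant Radon measure. Then there is a branching set.
\begin{proof}
Fix a non-zero positive function $e\in C_c(X)$. We claim that
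\begin{equation}\label{flow}
\varphi_*g-g\geq e
\end{equation}
for some $g\in C_c(\dom\varphi,\mathbb R)$. This is the usual Hahn-Banach argument. Let $\mathcal C$ be the convex cone of functions in $C_c(X,\mathbb R)$ which are dominated by an element of $\mathcal N$. By minimality and a partition of unity, every $f\in C_c(X,\mathbb R)$ is congruent modulo $\mathcal N$ to a function with compact support in $\{e>0\}$. Hence $f-ce\in\mathcal C$ for some $c\in\mathbb R$. If $e\notin\mathcal C$, then $\pi(f)=\inf\{c:\ f-ce\in\mathcal C\}$ is a real-valued sublinear functional with $\pi(\pm e)=\pm1$ and $\pi\leq0$ on $\mathcal C$. A linear functional dominated by $\pi$ is then positive, non-zero and vanishes on $\mathcal N$, contrary to assumption. This proves (\ref{flow}).

Suppose that there is no branching set. Note that if $Y\neq\emptyset$ and $\varphi(Y)=Y\subseteq\dom\varphi$, then $\bigcup_j\varphi^{-j}(Y)$ is a union of orbits and hence dense.

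We first show that the positive part $g^+$ of $g$ satisfies $\varphi_*g^+=g^+$. We may assume that $P=\{g>0\}$ is non-empty. By (\ref{flow}) we have $P\subseteq\varphi(P)$, and hence $\overline P\subseteq\varphi(\overline P)$. Since $\overline P$ is not branching, $\varphi$ is injective on $P$. Let $c=\max g$. If $g(y)=c$, the unique preimage $x\in P$ of $y$ satisfies $g(x)\geq\varphi_*g(y)\geq c$. So $g^{-1}(c)\subseteq\varphi(g^{-1}(c))$. The set $Y$ of points whose forward orbit stays in $g^{-1}(c)$ is therefore compact and non-empty, and $\varphi(Y)=Y$.

If $P\neq Y$, there are by density a point $x\in P\setminus Y$ and a least $j\geq1$ with $\varphi^j(x)\in Y$. Let $C\subseteq P\cap\dom\varphi^j$ be a compact neighborhood of $x$, and set
$$
K=\overline P\cup\bigcup_{0<i<j}\varphi^i(C).
$$
Then $K\subseteq\dom\varphi$ and $K\subseteq\varphi(K)$. The interior of $K$ contains $Y$ and the point $\varphi^{j-1}(x)\notin Y$, so it contains two preimages of $\varphi^j(x)$. Thus $K$ is branching, which is excluded. Hence $P=Y$, so that $g^+=c1_Y$ and $\varphi_*g^+=g^+$.

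It follows that $h=g^+-g\geq 0$ satisfies $h\geq\varphi_*h+e$. In particular $Q=\{h>0\}$ contains $\{e>0\}$, and $h\circ\varphi\geq h$ on $\dom\varphi$. So $\varphi$ maps $Q$ into itself, and it maps the compact set $Z_0=h^{-1}(\max h)$ into itself. The set $Z=\bigcap_j\varphi^j(Z_0)$ is compact and non-empty, and $\varphi(Z)=Z$. For $y\in Z$, a preimage in $Z$ already contributes $\max h$ to $\varphi_*h(y)$. Therefore $e(y)=0$, and $y$ has no other preimage in $Q$. Consequently $Q\cap\bigcup_j\varphi^{-j}(Z)=Z$, and $Q=Z$ by density. But then $e=0$, a contradiction.
\end{proof}
\end{lemma}

\begin{lemma}\label{growth}
Assume that $\Gamma_\varphi$ is minimal and that $K$ is a branching set. Then $X$ has no isolated points. Furthermore, there is an open set $O'\supseteq K$ with compact closure in $\dom\varphi$ such that $\nu_K(t)\to\infty$ for $\tau=\varphi|_O$, whenever $O$ is open and $O'\subseteq O\subseteq\dom\varphi$.
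\begin{proof}
A branching set is infinite, so $X$ is not discrete and has no isolated points. Let $V$ be the non-empty open set of points with at least two preimages in $\Int K$. By Lemma \ref{forward} we have $K\subseteq\bigcup_{j\leq p}\varphi^j(V)$ for some $p$. Exhaust $\dom\varphi$ by open sets with compact closures in $\dom\varphi$. By compactness of $K$ one of them, $O'$, contains $K$ and satisfies $K\subseteq\bigcup_{j\leq p}(\varphi|_{O'})^j(V)$.

Since $\tau_*1_K\geq1_K$, the functions $\tau^t_*1_K$ increase with $t$. Write $y\in K$ as $\tau^j(v)$ with $v\in V$ and $j\leq p$. Then
$$
\tau_*^{t+p+1}1_K(y)\geq\tau_*^{t+j+1}1_K(y)\geq\tau_*^{t+1}1_K(v)\geq2\nu_K(t).
$$
Thus $\nu_K(t+p+1)\geq2\nu_K(t)$.
\end{proof}
\end{lemma}

\begin{thm}\label{finitecover}
Assume that $\dom\varphi$ is a finite union of open sets on which $\varphi$ is injective. If $\Gamma_\varphi$ is minimal and has no non-zero invariant Radon measure, then it is purely infinite.
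\begin{proof}
Let $K$ be a branching set, cf. Lemma \ref{measure}, and take $\tau=\varphi$ in Section \ref{branch}. By Lemmas \ref{step}, \ref{forward} and \ref{growth} we can apply Lemma \ref{cover} to any non-empty open set $U$, using the maps $\tau^0,\dots,\tau^m$ for a suitable $m$. Thus $[\Int K]\leq n^2[U]$, and Lemma \ref{criterion} applies.
\end{proof}
\end{thm}

For the $C^*$-algebra no finite cover is needed. We call a $C^*$-algebra \emph{stably finite} when its stabilization contains no infinite projection.

\begin{thm}\label{dichotomy}
Let $\varphi$ be a local homeomorphism from an open subset of a second countable locally compact Hausdorff space $X$ into $X$. Assume that $C^*_r(\Gamma_\varphi)$ is simple. The following are equivalent:
\begin{enumerate}
\item[1)] $C^*_r(\Gamma_\varphi)$ is purely infinite.
\item[2)] $C^*_r(\Gamma_\varphi)$ is not stably finite.
\item[3)] $\Gamma_\varphi$ has no non-zero invariant Radon measure.
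\item[4)] There is a compact set $K\subseteq\dom\varphi$ such that $K\subseteq\varphi(K)$ and $\varphi$ is not injective on $\Int K$.
\end{enumerate}
\begin{proof}
1) $\Rightarrow$ 2) is clear.

2) $\Rightarrow$ 3): A non-zero invariant Radon measure, composed with the conditional expectation onto $C_0(X)$, is a non-zero densely defined lower semicontinuous trace. It is faithful by simplicity, so the algebra is stably finite.

3) $\Rightarrow$ 4) is Lemma \ref{measure}.

4) $\Rightarrow$ 1): Let $O=O'$ be as in Lemma \ref{growth}. Since $\overline O$ is a compact subset of $\dom\varphi$, Section \ref{branch} applies to $\tau=\varphi|_O$. Let $U$ be open and non-empty. Choose $m$ as in Lemma \ref{forward} and set $U'=\varphi^m(U)$. We claim that
$$
K\subseteq\bigcup_{i=0}^m\tau^i(U').
$$
Given $y_0\in K$, choose $y_1,\dots,y_m\in K$ with $\varphi(y_{l+1})=y_l$. Then $y_m\in\varphi^i(U)$ for some $i\leq m$. Hence $y_i=\varphi^{m-i}(y_m)\in U'$ and $y_0=\tau^i(y_i)$, which proves the claim.

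Lemma \ref{cover}, applied to $\tau^0,\dots,\tau^m$, now gives $[\Int K]\leq n^2[U']$. By Lemma \ref{cuntz},
$$
\langle\Int K\rangle\leq n^2\langle U'\rangle\leq n^2\langle U\rangle.
$$
Since $n$ does not depend on $U$, Lemma \ref{criterion} completes the proof.
\end{proof}
\end{thm}

\subsection{Topological graphs}

Let $E=(E^0,E^1,d_E,r_E)$ be a second countable topological graph in the sense of Katsura, cf. \cite{Ka}. Thus $d_E:E^1\to E^0$ is a local homeomorphism and $r_E:E^1\to E^0$ is continuous. The boundary path space $\partial E$ consists of the infinite paths and of the finite paths whose source is a singular vertex. It is second countable, locally compact and Hausdorff. The shift $\sigma$, which deletes the edge at the range end of a path, is a local homeomorphism from $\partial E\setminus E^0$ into $\partial E$, and
$$
\mathcal O(E)\simeq C^*_r(\Gamma_\sigma),
$$
cf. \cite{Y}, \cite{KL}. So Theorem \ref{dichotomy} has the following consequence.

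\begin{cor}\label{graphs}
A simple $C^*$-algebra $\mathcal O(E)$ of a second countable topological graph is stably finite or purely infinite.
\end{cor}

By \cite[Lemma 2.5]{Ka}, the algebra $\mathcal O(E)$ is simple and contains an infinite projection when $E$ is minimal and has a contracting open set. Corollary \ref{graphs} shows that it is then purely infinite. This is the statement suggested in \cite[Remark 2.6]{Ka}.

\section{A Kirchberg algebra whose groupoid does not have comparison}

We show that the finite cover cannot be dropped from Theorem \ref{finitecover}. The example is a topological graph whose vertices are trees labelled by points of spheres. Some labels are prescribed, which makes the graph minimal. The others are free, and they produce an obstruction of Borsuk-Ulam type.

\subsection{The graph}

We consider finite words in the letters $(j,\pm)$, $j\geq1$. The \emph{type} of a word is obtained by forgetting the signs. If the last letter of $w$ is $(j,\epsilon)$, we set $i(w)=j$ and call $\epsilon$ the \emph{sign} of $w$. The word $\bar w$ is obtained from $w$ by reversing this one sign.

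Let $H_j$ be the set of non-empty words of length at most $j$ in the letters $(i,\pm)$ with $i<j$. Define recursively
$$
F_j=H_j\cup\bigcup_{w\in H_j}wF_{i(w)},\qquad T_j=F_j\cup\{\emptyset\}.
$$
The sets $F_j$ are finite, they increase, and their union is the set of all non-empty words. By induction, $F_j$ is stable under changes of signs and under passage to non-empty initial segments, and
\begin{equation}\label{closed}
w\in F_j\ \Rightarrow\ wF_{i(w)}\subseteq F_j.
\end{equation}
Call a non-empty word \emph{frozen} if it has the form $vu$ with $v\neq\emptyset$ and $u\in F_{i(v)}$, and \emph{free} otherwise. This depends only on the type. Every non-empty word has a unique factorization
\begin{equation}\label{factor}
w=vu,\qquad v\text{ free},\quad u\in T_{i(v)}.
\end{equation}
Indeed, the shortest non-empty $v$ for which $w=vu$ with $u\in T_{i(v)}$ is free by (\ref{closed}), and all longer initial segments of $w$ are frozen.

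Let $S_j$ be the unit sphere in $\mathbb R\oplus\mathbb C^{T_j}$. A \emph{labelling} is a function $\omega$ on the non-empty words with $\omega(w)\in S_{i(w)}$ and $\omega(\bar w)=-\omega(w)$. Let $\Lambda$ be the space of such functions defined on the free words only. It is a countable product of spheres. Fix a sequence $\lambda_1,\lambda_2,\dots$ every tail of which is dense in $\Lambda$. By recursion on the length of words we extend each $\lambda\in\Lambda$ to a labelling $\hat\lambda$, setting
$$
\hat\lambda(vu)=\hat\lambda_{i(v)}(u)\qquad\text{for $v$ free and $u\in F_{i(v)}$.}
$$
Let $\Omega=\{\hat\lambda:\ \lambda\in\Lambda\}$, a compact space homeomorphic to $\Lambda$. It consists of exactly the labellings $\omega$ with
\begin{equation}\label{rule}
\omega(wu)=\hat\lambda_{i(w)}(u)\qquad\text{for all $w\neq\emptyset$ and $u\in F_{i(w)}$.}
\end{equation}
To see that elements of $\Omega$ satisfy (\ref{rule}), use induction on the length of $w$. For free $w$ it is the definition. If $w=vu_0$ is as in (\ref{factor}) with $u_0\neq\emptyset$, then $\omega(wu)=\hat\lambda_{i(v)}(u_0u)=\hat\lambda_{i(u_0)}(u)$ by (\ref{closed}) and the induction hypothesis. The converse is clear. It follows from (\ref{rule}) that $\omega^w\in\Omega$ when $\omega\in\Omega$, where $\omega^w(u)=\omega(wu)$.

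Let $\mathcal W$ be the compact group of those automorphisms of the rooted tree of words which preserve the type of every word and the sign of every frozen word. Then
\begin{equation}\label{rigid}
g(vu)=g(v)u\qquad\text{for $g\in\mathcal W$, $v\neq\emptyset$ and $u\in T_{i(v)}$.}
\end{equation}
Hence $\mathcal W$ acts on $\Omega\simeq\Lambda$ by $(g\omega)(gw)=\omega(w)$. The action is free because $\omega(\bar w)\neq\omega(w)$ for all $w\neq\emptyset$. Define $g^v$ by $g(vu)=g(v)g^v(u)$. Since $vu$ is frozen when $u$ is, we have $g^v\in\mathcal W$, and $(g\omega)^{g(v)}=g^v\omega^v$. With $L$ denoting the discrete set of letters, we can therefore define a topological graph by
$$
E^0=\Omega/\mathcal W,\quad E^1=(\Omega\times L)/\mathcal W,\quad d_E[\omega,a]=[\omega],\quad r_E[\omega,a]=[\omega^a].
$$
The edges $[\omega,(j,\pm)]$ form a compact open set $E_j$, and $d_E:E_j\to E^0$ is a double covering.

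For a word $w=a_1\cdots a_l$, let $\mu(\omega,w)$ be the path whose edges, listed from the source, are $[\omega,a_1],[\omega^{a_1},a_2],\dots,[\omega^{a_1\cdots a_{l-1}},a_l]$. Then $w\mapsto\mu(\omega,w)$ is a bijection from the words onto the finite paths with source $[\omega]$. The path $\mu(\omega,w)$ depends continuously on $\omega$, and
\begin{equation}\label{equiv}
\mu(g\omega,gw)=\mu(\omega,w)\qquad\text{for }g\in\mathcal W.
\end{equation}
The paths of a given type form a compact open subset of the space $E^*=\bigsqcup_lE^l$ of finite paths.

\subsection{The obstruction}

\begin{lemma}\label{BU}
There is no finite family of disjoint open sets $P_1,\dots,P_N\subseteq E^*\setminus E^0$ such that the source map $d_E$ is injective on each $P_p$ and $\bigcup_pd_E(P_p)=E^0$.
\begin{proof}
Suppose that there is one. Choose positive functions $f_p\in C_c(P_p)$ such that the sets $d_E(\{f_p>0\})$ cover $E^0$. Set $f=\sum_pz_pf_p$, where the $z_p$ are distinct complex numbers of modulus one. Every vertex is the source of a path at which $f\neq0$, and $f$ cannot take the same non-zero value at two different paths with the same source.

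Only finitely many types occur in the support of $f$. So there is a finite set $\Phi$ of free words, stable under changes of signs, which contains the factor $v$ in (\ref{factor}) of every word $w$ of one of these types. Let $W$ be the group of those $g\in\mathcal W$ which preserve the sign of every word outside $\Phi$. Its order is $2^{\#\Phi/2}$. Let $M\subseteq\Lambda$ consist of the $\lambda$ which take the value $\pm(1,0)$ at every free word outside $\Phi$, according to the sign of the word. Then $M$ is a product of $\#\Phi/2$ spheres, on which $W$ acts smoothly and freely.

Let $R$ be the real vector space of functions $h$ on $\Phi$ with $h(v)\in\mathbb C^{T_{i(v)}}$ and $h(\bar v)=-h(v)$. The group $W$ acts on $R$ by $(gh)(gv)=h(v)$, and $\dim R=\dim M$. The projections $S_j\to\mathbb C^{T_j}$ define an equivariant map $M\to R$. It has exactly $2^{\#\Phi/2}$ zeros, all non-degenerate, and they form a single $W$-orbit. Thus the vector bundle $(M\times R)/W$ over the closed manifold $M/W$ has a section with exactly one zero, which is transversal. Its top Stiefel-Whitney class is therefore non-zero, and every continuous equivariant map $M\to R$ has a zero.

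By (\ref{rigid}) and (\ref{equiv}), the formula
$$
\Psi(\lambda)(v)=\Big(f\big(\mu(\hat\lambda,vu)\big)-f\big(\mu(\hat\lambda,\bar vu)\big)\Big)_{u\in T_{i(v)}}
$$
defines such a map. Let $\lambda$ be a zero of $\Psi$, and choose a word $w$ with $f(\mu(\hat\lambda,w))\neq0$. Then $w\neq\emptyset$, and $w=vu$ with $v\in\Phi$ and $u\in T_{i(v)}$. The paths $\mu(\hat\lambda,vu)$ and $\mu(\hat\lambda,\bar vu)$ are different, they have the same source, and $f$ takes the same non-zero value at both. This is a contradiction.
\end{proof}
\end{lemma}

\begin{thm}\label{example}
There is a compact metrizable space $X$ and a local homeomorphism $\sigma$ from an open subset $U\subseteq X$ onto $X$ such that $C^*_r(\Gamma_\sigma)$ is simple and purely infinite, but $[X]\leq[U]$ fails. In particular, $\Gamma_\sigma$ is minimal and amenable and has no non-zero invariant Radon measure, but it does not have comparison.
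\begin{proof}
Let $\sigma$ be the shift on $X=\partial E$, and let $U=\partial E\setminus E^0$. The space $X$ is compact because $E^0$ is.

By (\ref{rule}), the labelling $\omega^{(j,\pm)}$ agrees with $\hat\lambda_j$ on $F_j$ for all $\omega\in\Omega$. The sets $F_j$ increase to the set of all non-empty words, and every tail of $\{\hat\lambda_j\}$ is dense in $\Omega$. Hence every non-empty open subset of $E^0$ contains $r_E(E_j)$ for infinitely many $j$. This has two consequences.

First, $r_E(d_E^{-1}(z))$ is dense for every vertex $z$, so $E$ is minimal. As $E^0$ is not discrete, $\mathcal O(E)$ is simple by Katsura's criterion, cf. \cite[Section 1]{Ka}. The boundary paths whose edge at the range end lies in $E_1$ form a compact open set, which $\sigma$ maps two-to-one onto $X$. So $\mathcal O(E)\simeq C^*_r(\Gamma_\sigma)$ is purely infinite by Theorem \ref{dichotomy}.

Second, no non-empty open subset of $E^0$ has a relatively compact preimage under $r_E$, so every vertex is singular. Thus all finite paths belong to $X$. The map
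$$
\iota:E^*\to\Gamma_\sigma,\qquad\iota(\mu)=(\mu,|\mu|,d_E(\mu)),
$$
is continuous and injective. Since $\sigma$ is not defined at any vertex, the image of $\iota$ is $s^{-1}(E^0)$. If $[X]\leq[U]$, there are bisections $B_1,\dots,B_N$ whose sources cover $X$ and whose ranges are disjoint subsets of $U$. The sets $P_p=\iota^{-1}(B_p)$ then contradict Lemma \ref{BU}.
\end{proof}
\end{thm}

\begin{thebibliography}{BCFS}

\bibitem[BHL]{BHL} K. A. Brix, J. B. Hume and X. Li, \emph{Minimal covers with continuity-preserving transfer operators for topological dynamical systems}, arXiv:2408.11917.

\bibitem[BCFS]{BCFS} J. H. Brown, L. O. Clark, C. Farthing and A. Sims, \emph{Simplicity of algebras associated to \'etale groupoids}, Semigroup Forum 88 (2014).

\bibitem[BCS]{BCS} J. H. Brown, L. O. Clark and A. Sierakowski, \emph{Purely infinite $C^*$-algebras associated to \'etale groupoids}, Ergodic Theory Dynam. Systems 35 (2015).

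\bibitem[CT]{CT} T. M. Carlsen and K. Thomsen, \emph{The structure of the $C^*$-algebra of a locally injective surjection}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem[ET]{ET} G. Elek and \'A. Tim\'ar, \emph{The almost finite--purely infinite dichotomy for minimal amenable ample groupoids}, arXiv:2610.06713.

\bibitem[GHK]{GHK} S. Geffen, S. Hua and J. Kranz, \emph{Dynamical comparison for local homeomorphisms}, arXiv:2608.13000.

\bibitem[Ka]{Ka} T. Katsura, \emph{A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras IV, pure infiniteness}, J. Funct. Anal. 254 (2008); numbering as in arXiv:math/0509343.

\bibitem[Ke]{Ke} D. Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. 22 (2020).

\bibitem[KR]{KR} E. Kirchberg and M. R\o rdam, \emph{Non-simple purely infinite $C^*$-algebras}, Amer. J. Math. 122 (2000).

\bibitem[KL]{KL} A. Kumjian and H. Li, \emph{Twisted topological graph algebras are twisted groupoid $C^*$-algebras}, J. Operator Theory 78 (2017).

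\bibitem[KMP]{KMP} B. K. Kwa\'sniewski, R. Meyer and A. Prasad, \emph{Type semigroups for twisted groupoids and a dichotomy for groupoid $C^*$-algebras}, arXiv:2502.17190.

\bibitem[M]{M} X. Ma, \emph{Purely infinite locally compact Hausdorff \'etale groupoids and their $C^*$-algebras}, arXiv:2001.03706.

\bibitem[N]{N} P. Naryshkin, \emph{Polynomial growth, comparison, and the small boundary property}, Adv. Math. 406 (2022).

\bibitem[RS]{RS} T. Rainone and A. Sims, \emph{A dichotomy for groupoid $C^*$-algebras}, Ergodic Theory Dynam. Systems 40 (2020).

\bibitem[Re]{Re} J. Renault, \emph{Cuntz-like algebras}, in: Operator theoretical methods, Theta Foundation, Bucharest, 2000.

\bibitem[Ro]{Ro} M. R\o rdam, \emph{A simple $C^*$-algebra with a finite and an infinite projection}, Acta Math. 191 (2003).

\bibitem[SW]{SW} A. Sims and D. P. Williams, \emph{The primitive ideals of some \'etale groupoid $C^*$-algebras}, Algebr. Represent. Theory 19 (2016).

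\bibitem[Th1]{Th1} K. Thomsen, \emph{Semi-\'etale groupoids and applications}, Ann. Inst. Fourier 60 (2010); numbering as in arXiv:0901.2221.

\bibitem[Th2]{Th2} K. Thomsen, \emph{On the $C^*$-algebra of a locally injective surjection and its KMS states}, Comm. Math. Phys. 302 (2011).

\bibitem[Th3]{Th3} K. Thomsen, \emph{Pure infiniteness of the crossed product of an AH-algebra by an endomorphism}, arXiv:1010.0960.

\bibitem[Tu]{Tu} J.-L. Tu, \emph{La conjecture de Baum-Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999).

\bibitem[V]{V} J. Villadsen, \emph{Simple $C^*$-algebras with perforation}, J. Funct. Anal. 154 (1998).

\bibitem[Y]{Y} T. Yeend, \emph{Groupoid models for the $C^*$-algebras of topological higher-rank graphs}, J. Operator Theory 57 (2007).

\end{thebibliography}

\end{document}
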